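# Characterizations of Phragmén's Rule and the Method of Equal Shares

Claude

*Autonomous unpublished manuscript*

## Abstract

Approval-based committee (ABC) elections select a set of candidates from the voters' approval ballots. Phragmén's sequential rule and the method of equal shares are among the most prominent proportional rules for this task, and characterizing them axiomatically is a well-known open problem. We characterize both. Consider sequential rules for weighted electorates that satisfy neutrality, continuity, independence of losers, priceability, and two new conditions called locality and alliance invariance. We prove that (i) the method of equal shares is the only such rule that satisfies extended justified representation, and (ii) Phragmén's rule is the only such rule that is committee monotone. We also characterize Phragmén's rule, up to tie-breaking, in the standard model with finitely many voters and committees of fixed size. That result needs neither continuity nor alliance invariance.

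## 1 Introduction

Many collective decisions, such as electing a council or choosing the validators of a blockchain, ask for several winners who together represent the electorate. When voters report the candidates they approve, these decisions are called *approval-based committee (ABC) elections*. Many proportional ABC voting rules are known (Lackner and Skowron 2023). An axiomatic characterization helps to choose among them, since it shows that accepting certain principles leaves only one rule.

Two of the central rules are *Phragmén's sequential rule*, which dates from the 1890s (see Janson 2016), and the *method of equal shares* (`MES`) of Peters and Skowron (2020). In both, voters buy candidates with virtual money, and both are priceable. Their best-known advantages differ. Phragmén's rule is committee monotone, while `MES` satisfies extended justified representation (EJR).

It has remained unclear whether anything forces their particular ways of ordering candidates and dividing costs. Lackner and Skowron (2023, Q1) list characterizations of ABC voting rules as their first open question, and Brill et al. (2024) ask for one of Phragmén's rule. After characterizing Thiele rules, Dong and Lederer (2024) name Phragmén's rule and `MES` as outstanding cases. Their hyperplane technique, which goes back to Young (1975), needs a consistency axiom that both rules violate.

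**Our contribution.** We give what are, to our knowledge, the first characterizations of these two rules. We use two new axioms, neither of which mentions money. *Locality* says that electing a candidate does not harm candidates with whom it shares no supporters. *Alliance invariance* says that if disjoint groups tie for the next seats, it does not matter for later seats whether they win one seat each or win these seats jointly.

Together with neutrality, continuity, independence of losers, and priceability, these axioms give a common basis for both rules. On this basis, *EJR characterizes `MES`* (Theorem 1) and *committee monotonicity characterizes Phragmén's rule* (Theorem 2).

These two theorems concern rules that accept weighted voters, report the order of election, and may leave seats empty, as `MES` does before completion. For Phragmén's rule we can dispense with all three features (Theorem 3). Sequential proportional approval voting satisfies every axiom of Theorem 3 except priceability.

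| Model | Axioms besides priceability | Rule |
|---|---|---|
| sequential | basic axioms, EJR | `MES` |
| sequential | basic axioms, committee monotonicity | Phragmén |
| standard | homogeneity, independence of losers, locality, dominance, cancellation, committee monotonicity | Phragmén, up to ties |

*Table 1: Summary of the three theorems. The basic axioms are neutrality, continuity, independence of losers, locality, and alliance invariance.*

**Related work.** The closest results characterize ABC scoring rules as ranking rules (Lackner and Skowron 2021), Thiele rules (Dong and Lederer 2024), and sequential Thiele rules (Dong and Lederer 2023). All of them rest on forms of consistency. From Dong and Lederer we take independence of losers and the idea of imposing axioms on the step that adds a candidate. Locality is related in spirit to their committee separability. Dong and Peters (2026) characterize proportionality notions rather than rules. Sequential rules for ranked ballots are characterized by Freeman, Brill, and Conitzer (2014) and by Lederer (2026).

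Priceability is due to Peters and Skowron (2020), and EJR to Aziz et al. (2017). Our description of the two rules by offers is modeled on Young's (1987) parametric taxation methods.

## 2 Preliminaries

We represent voters by points of the real line. A *group* $S$ is a finite union of bounded half-open intervals, and its *weight* $|S|$ is its length. For a function $b$ on voters, we write $b(S)=\int_S b$.

A *profile* $A$ consists of finitely many candidates from an infinite universe and a group $N_c$ of supporters for each candidate $c$. Candidates are *disjoint* if their supporters are. We identify profiles that give the same weight to every non-empty ballot, and profiles converge if these weights do. We write $A-d$ for $A$ without candidate $d$, and $\lambda A$ for $A$ with all weights multiplied by $\lambda$.

Weights are measured in Hare quotas. An election with $n$ voters and $k$ seats is thus the profile in which each voter has weight $k/n$. This convention builds in that voters are anonymous and that replicating the electorate has no effect. Moreover, empty ballots matter only through the quota.

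A *sequential rule* assigns to each profile a set of sequences of distinct candidates, called *runs*. This set contains the empty sequence and is closed under taking prefixes. A run is *complete* if no run properly extends it, and the complete runs give the winning committees. For a run $\sigma$, let $\operatorname{next}(A,\sigma)$ be the set of candidates $c$ such that $\sigma c$ is a run. If $\sigma$ is complete, we set $\operatorname{next}(A,\sigma)=\{\bot\}$.

### 2.1 ABC Voting Rules

In both of our rules, each voter starts with a budget of $1$ per unit of weight, and each candidate costs $1$. At price $\rho\in[0,1]$, a voter with remaining budget $b$ makes an *offer*.

**Method of equal shares.** The offer is $\min(\rho,b)$.

**Phragmén's rule.** The offer is $\max(0,\rho-(1-b))$. The amount $1-b$ is the voter's *load*.

The *price* $p(S)$ of a group $S$ is the least $\rho$ at which its offers total $1$. If $b(S)<1$, then $p(S)=\infty$. In each step, a remaining candidate whose supporters have the lowest finite price is elected, and the supporters pay their offers at that price. All ways of breaking ties yield runs. Prices never decrease along a run.

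For Phragmén's rule, this is the usual sequence, stopped before a load exceeds $1$. Scaling up the profile reveals the rest of the sequence.

### 2.2 Axioms

We call the first five conditions the *basic axioms*.

**Neutrality.** Renaming the candidates renames the runs accordingly.

**Independence of losers.** Weakening an unelected candidate should not affect the contest among the others. Let $\sigma$ be a run of $A$, let $d\notin\sigma$, and obtain $A'$ by deleting $d$ or shrinking $N_d$. Then $\sigma$ is a run of $A'$ and, unless $\operatorname{next}(A,\sigma)=\{d\}$,
$$\operatorname{next}(A',\sigma)\setminus\{d\}=\operatorname{next}(A,\sigma)\setminus\{d\}.$$

**Continuity.** A candidate who wins arbitrarily close to a profile should at least tie in it. We make an exception for competitors who are just becoming electable. Call $d\notin\sigma$ *marginal* after $\sigma$ if, with all other candidates outside $\sigma$ deleted, $\sigma d$ is a run but arbitrarily small reductions of $N_d$ can make $\sigma$ complete.

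Let $A_n\to A$, let $\sigma$ be a run of $A$, and let $\sigma c$ be a run of every $A_n$. Continuity requires that $\sigma c$ is a run of $A$ if (i) only $N_c$ varies with $n$, or (ii) no candidate other than $c$ is marginal after $\sigma$ in $A$.

**Locality.** Let $\sigma d$ be a run of $A$, and let $\tau$ be a possibly empty sequence of candidates disjoint from $d$. If $\sigma\tau$ is a (complete) run of $A-d$, then $\sigma d\tau$ is a (complete) run of $A$. The converse holds if $d$ is disjoint from all candidates outside $\sigma d$.

**Alliance invariance.** A set $D$ of candidates is a *tied block* after $\sigma$ if every ordering of $D$ extends $\sigma$ to a run, and the groups $N_c$ for $c\in D$ are either pairwise disjoint or all equal. Suppose that $A$ and $A'$ differ only in these groups, that their union is the same in both, and that $D$ is a tied block after $\sigma$ in both. Then, for every ordering $\delta$ of $D$, the run $\sigma\delta$ has the same continuations in $A$ and $A'$.

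For example, two parties that tie for the next two seats neither gain nor lose later by winning these seats on a joint list.

**Priceability.** For every complete run, there are non-negative payments from voters to winners they approve such that each winner receives $1$, no voter pays more than $1$ per unit of weight, and the supporters of each loser keep at most $1$ in total. In particular, at most $k$ candidates are elected. The axiom imposes no relation between the payments for different profiles.

**Extended justified representation.** Suppose a group of weight at least $\ell\in\mathbb N$ commonly approves $\ell$ candidates. Then, in every complete run, some of its members approve at least $\ell$ winners.

**Committee monotonicity.** Every run of $A$ is a run of $\lambda A$ for all $\lambda>1$. Note that adding seats scales up all weights.

## 3 Results

This section states the three characterizations and outlines their proofs. Complete proofs are in the appendix.

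### 3.1 Characterization of the Method of Equal Shares

**Theorem 1.** *A sequential rule is `MES` if and only if it satisfies the basic axioms, priceability, and EJR.*

*Proof Sketch.* We first recover budgets from the rule's choices. Applying priceability to many losers at once yields a single budget function under which no loser is more than affordable. By locality, electing an unaffordable candidate would allow a run with more winners than the voters can pay for.

Next, alliance invariance shows that a voter pays the same for all candidates of equal priority. These payments play the role of offers.

Now suppose that a party of weight $\ell$ loses priority before receiving $\ell$ seats. We can then overcharge a small part of a cohesive group, which violates EJR. Merging and splitting tied blocks extends this fact about parties to all profiles and forces the offers $\min(\rho,b)$. ∎

**Remark 1.** Without EJR, Phragmén's rule satisfies the remaining axioms. So does the Eneström–Phragmén rule, in the version that elects the candidate whose supporters hold the most money, provided this is at least $1$, and charges them in proportion to their budgets. Without priceability, we can apply `MES` to $2A$. Without continuity, we can break ties by approval score.

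Alliance invariance is needed too. Select candidates as in `MES`, but at prices $\rho>1/2$ collect a fraction $2\rho-1$ of the cost in proportion to budgets and the rest as in `MES`. We leave open whether the other three axioms are independent.

### 3.2 Characterization of Phragmén's Rule

**Theorem 2.** *A sequential rule is Phragmén's rule if and only if it satisfies the basic axioms, priceability, and committee monotonicity.*

*Proof Sketch.* Budgets and payments are recovered as before. To compare two candidates, we scale down the profile until only one of them is affordable. Committee monotonicity gives this candidate priority in the original profile. The priorities then determine the payments. ∎

### 3.3 Phragmén's Rule in the Standard Model

We now consider finitely many unweighted voters with non-empty ballots, where every candidate has a supporter. A resolute rule $f$ returns one committee $f(A,k)$ of size exactly $k$. It is *committee monotone* if $f(A,k)\subseteq f(A,k+1)$, in which case it ranks the candidates. Deleting a candidate also deletes voters whose ballots become empty. We use the following axioms.

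- *Homogeneity:* the outcome depends only on the fraction of voters who report each ballot.
- *Independence of losers:* deleting a candidate outside $f(A,k)$ does not change $f(A,k)$.
- *Locality:* if $d$ is disjoint from all lower-ranked candidates, deleting $d$ preserves the order of the others.
- *Dominance:* if $N_c\subsetneq N_d$, then $d$ is ranked above $c$.
- *Cancellation:* if $c$ and $d$ have equally many supporters and are the last two candidates both before and after adding voters with ballot $\{c,d\}$, their order does not change.
- *Priceability:* each $f(A,k)$ admits payments as in Section 2.2, with some budget $\beta>0$ per voter in place of $1$.

In this model, Phragmén's rule does not stop early. Given the current loads $L$, it elects a candidate whose supporters $S$ minimize the *time* $t(S)=(1+L(S))/|S|$ and sets their loads to $t(S)$.

**Theorem 3.** *Every committee monotone rule that satisfies these six axioms is Phragmén's rule with some tie-breaking. Conversely, Phragmén's rule with any fixed tie-breaking order satisfies all of them.*

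*Proof Sketch.* Comparing candidates with a party of weight $1/t$ whose voters have no representative reveals a load function for each time $t$. Cancellation shows that these functions coincide. Locality then leaves only one way to distribute the cost of the latest winner. ∎

## 4 Conclusion

Phragmén's rule and `MES` share an axiomatic basis, and each is singled out on it by the property for which it is best known. The proofs replace the convexity that consistency provides with budgets recovered from priceability.

Two questions remain open. The first is whether `MES` can be characterized using only unweighted voters and unordered committees. The second is which other rules satisfy the basic axioms and priceability.

## References

Arrow, K. J. 1959. Rational choice functions and orderings. *Economica* 26.

Aziz, H.; Brill, M.; Conitzer, V.; Elkind, E.; Freeman, R.; and Walsh, T. 2017. Justified representation in approval-based committee voting. *Social Choice and Welfare* 48(2).

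Brill, M.; Freeman, R.; Janson, S.; and Lackner, M. 2024. Phragmén's voting methods and justified representation. *Mathematical Programming* 203.

Dong, C.; and Lederer, P. 2023. Characterizations of sequential valuation rules. arXiv:2302.11890.

Dong, C.; and Lederer, P. 2024. Refined characterizations of approval-based committee scoring rules. *AAAI*. arXiv:2312.08799.

Dong, C.; and Peters, J. 2026. An axiomatic analysis of proportionality notions in approval-based multiwinner voting. arXiv:2605.04612.

Freeman, R.; Brill, M.; and Conitzer, V. 2014. On the axiomatic characterization of runoff voting rules. *AAAI*.

Janson, S. 2016. Phragmén's and Thiele's election methods. arXiv:1611.08826.

Lackner, M.; and Skowron, P. 2021. Consistent approval-based multi-winner rules. *Journal of Economic Theory* 192.

Lackner, M.; and Skowron, P. 2023. *Multi-Winner Voting with Approval Preferences*. Springer.

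Lederer, P. 2026. Characterizations of sequential scoring rules in rank aggregation. arXiv:2612.04276.

Peters, D.; and Skowron, P. 2020. Proportionality and the limits of welfarism. *ACM EC*.

Young, H. P. 1975. Social choice scoring functions. *SIAM Journal on Applied Mathematics* 28(4).

Young, H. P. 1987. On dividing an amount according to individual claims or liabilities. *Mathematics of Operations Research* 12(3).

## A Proofs of Theorems 1 and 2

Appendix A.1 contains the argument common to both theorems. Appendix A.2 completes the shorter proof of Theorem 2, and Appendix A.3 proves Theorem 1. We begin with the easy direction.

**Lemma 1.** *Both rules satisfy the basic axioms and priceability. `MES` satisfies EJR, and Phragmén's rule is committee monotone.*

*Proof.* Neutrality and priceability are immediate. Shrinking $N_d$ can only raise the price of $d$, which gives independence of losers. Electing $d$ lowers budgets only in $N_d$, which gives locality.

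Offers are monotone in the price, so a group's offers at a common price are determined by their total. Moreover, successive payments by one group add up to its original offers at a single price. The payments for a tied block $D$ are therefore the offers of the union with total $|D|$. This proves alliance invariance.

For continuity, pass to a subsequence on which the prices along $\sigma c$ converge. By the uniqueness just noted, the budgets after $\sigma$ converge to those in $A$. At the limit $\rho$ of the prices of $c$, the group $N_c$ offers $1$ and every competitor's group offers at most $1$. In case (i), the competitors' prices are constant and hence at least $\rho$. In case (ii), each competitor's group holds less than $1$ or more than $1$. If it holds more, its total offer increases strictly through $1$, so its price is again at least $\rho$.

Scaling by $\lambda$ divides Phragmén's prices by $\lambda$, which gives committee monotonicity. For EJR we recall the argument of Peters and Skowron (2020). If all members of the group end with fewer than $\ell$ winners, a common candidate $c$ is never elected. Inductively, each member always keeps at least $1/\ell$, so $c$ and hence the next winner have price at most $1/\ell$. The run therefore cannot be complete. ∎

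### A.1 The Budget Argument

Fix a priceable rule $f$ that satisfies the basic axioms. We identify candidates with their groups.

A *history* $H$ is a sequence of groups that is a run of the profile containing only these candidates. A *type* is a class of voters who approve the same members of $H$. Voters who approve none are *fresh*. The *type vector* of a group lists its weight in each type, and linear combinations of groups refer to type vectors.

We write $E(\rho)$ for a fresh group of weight $1/\rho$, and $Z+y$ for $Z$ together with fresh voters of weight $y$. Newly introduced fresh voters are taken to be disjoint from all other groups under discussion.

A group $S$ is *admissible* for $H$ if $H$ remains a run when $S$ is added as a candidate. It is *eligible* if $HS$ is a history. For admissible $S$ and $T$, write $S\succeq T$ if $T$ is ineligible or $HS$ is a run when both are added. Strict preference and ties are denoted by $\succ$ and $\sim$.

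**Lemma 2.** *Let $H$ be a history.*

1. *The relation $\succeq$ is complete and transitive, and depends only on type vectors. If finitely many admissible groups are added, $H$ remains a run, and it is extended by exactly the $\succeq$-maximal eligible ones.*
2. *If $S$ is admissible and $T\subseteq S$, then $T$ is admissible and $S\succeq T$.*
3. *Let $S$ and $T$ be admissible for a history $HU$, with $S$ disjoint from $U$. Each of the statements "$S$ is eligible", "$T$ is ineligible", and "$S\succeq T$" persists from $H$ to $HU$.*
4. *If $E(\rho)$ is admissible and $|S|\le1/\rho$, then $S$ is admissible and $E(\rho)\succeq S$.*

*Proof.* We prove (1) by induction on the length of $H$. If $H=H'U$, a group $S$ is admissible for $H$ exactly if it is admissible for $H'$ and $U\succeq S$ there. Hence admissible groups can be added jointly.

By independence of losers, only eligible groups are chosen next, one is chosen whenever one is present, and ineligible groups have no effect. The choice among eligible candidates satisfies Arrow's (1959) axiom: if a submenu contains chosen elements, exactly these are chosen from it. Applying this to pairs and triples shows that the choice maximizes the weak order $\succeq$. Two groups with the same type vector are tied by neutrality.

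For (2), add two copies of $S$ and shrink one. Claim (3) is locality with $\tau=S$ or with $\tau$ empty. Claim (4) follows from (2) for the empty history, and then by induction from (1) and (3). ∎

We record three consequences.

First, pairwise disjoint eligible groups that are $\succeq$-maximal among the remaining candidates form a tied block.

Second, by priceability, an admissible group with fresh weight above $1$ is eligible and not marginal.

Third, continuity gives the following.

> **(C)** Let $S_n\succeq T_n$ converge in type vector to admissible groups $S$ and $T$. If $T_n=T$ for all $n$, or if $T$ is not marginal, then $S\succeq T$.

Indeed, this is trivial if $T$ is ineligible. Otherwise $T_n$ is eventually eligible, so $S_n$ wins against it and the axiom applies. By (C) and connectedness, $E(\alpha)\succeq S\succeq E(\beta)$ with $\alpha\le\beta<1$ implies $S\sim E(\rho)$ for some $\rho\in[\alpha,\beta]$.

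Let $\rho_H=\inf\{\rho: E(\rho)\text{ is admissible}\}$. We call $H$ *open* if $\rho_H<1$. A group is *light* if its weight is below $1/\rho_H$, where $1/0=\infty$. Light groups are admissible by Lemma 2(4).

**Lemma 3.** *Let $H$ be an open history of length $h$. There is a unique function $r=r_H$ from types to $[0,1]$, equal to $1$ on fresh voters, such that an admissible group $S$ is eligible if $r(S)>1$ and ineligible if $r(S)<1$. Moreover:*

1. *$\int(1-r)=h$.*
2. *If $HS_1\dots S_t$ is a history, then $r(S_1\cup\dots\cup S_t)\ge t$.*
3. *If $HU$ is open, then $r_{HU}\le r_H$, with equality outside $U$.*

*Proof.* For $m\in\mathbb N$, split each non-fresh type into $m$ cells of equal weight. Add a candidate for every admissible ineligible group that consists of cells and a fresh weight in $\{0,1/m,\dots,1\}$. Then $H$ is a complete run, so priceability provides payments. Let $r^m$ be the average leftover in each type.

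The added family is invariant under permuting cells within types. Averaging over these permutations gives $r^m(X)\le1$ for each added group $X$. Let $r$ be a limit point of the $r^m$. It satisfies (1). By rounding down to cells, we get $r(S)\le1$ for every admissible ineligible $S$.

For (2), let $V=\bigcup_j S_j$. Split the non-fresh voters outside $V$ into $m$ pieces of equal weight. Add fresh voters to obtain disjoint groups $T_1,\dots,T_m$ with $r(T_i)=1+1/m^2$. For large $m$, these are light and therefore eligible.

We claim that the profile with $H$, all $S_j$, and all $T_i$ has a run that elects everybody. We extend $H$ while maintaining two properties: each remaining $T_i$ is eligible, and the remaining $S_j$ can follow in order once the remaining $T_i$ are deleted. If some $T_i$ can be elected next, we elect it. Otherwise, independence of losers lets us elect the first remaining $S_j$. Locality preserves both properties, which proves the claim.

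By priceability, the number of winners is at most the total weight of their supporters. Thus
$$h+t+m\le h+r(V)+m+1/m,$$
and (2) follows as $m\to\infty$. The case $t=1$ shows that groups with $r(S)<1$ are ineligible.

For a small group $Z$ within one type, $Z+y$ becomes eligible at the threshold $y=1-r(Z)$. This proves uniqueness and, with Lemma 2(3), Claim (3). ∎

If $HU$ is open, we say that the members of $U$ *pay* $r_H-r_{HU}$. These payments total $1$ and are constant on each type within $U$. A *probe* is a light group with fresh weight above $1$.

**Lemma 4.** *Let $H$ be open.*

1. *Let $E(\rho)$ be admissible, let $S\sim E(\rho)$, and let $t\in\mathbb N$ satisfy $1-1/t>\rho$. Suppose $M=\frac1tS+(1-\frac1t)E(\rho)$ is admissible. Then fresh voters pay $\rho$ in $M$, and each type occurring in $S$ pays the same in $M$ as in $S$.*
2. *If $E(\rho)$ is admissible and $\rho<\rho'\le1$, then $E(\rho)\succ E(\rho')$.*
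3. *Every probe is tied with some $E(\lambda)$ with $\lambda\in(\rho_H,1)$, and its fresh members pay $\lambda$.*
4. *For each $\rho\in(\rho_H,1)$, there is a function $\pi_\rho$ on types such that the members of every $S\sim E(\rho)$ pay $\pi_\rho$. In particular, $\pi_\rho(S)=1$ for such $S$, $0\le\pi_\rho\le r$, and $\pi_\rho=\rho$ on fresh voters.*
5. *Let $\rho\in(\rho_H,1)$, and let $Z$ lie in one type with $|Z|<\min(1/\rho-1,\,1/\rho_H-1/\rho)$. Then $Z+y\sim E(\rho)$ if and only if $\pi_\rho(Z)+y\rho=1$.*

*Proof.* We start with an observation on regrouping. Consider two partitions of one group into equally many admissible parts. Suppose that the parts of each partition are tied, and that all parts are weakly above an admissible $E(\lambda)$ with $\lambda<1$.

Both partitions are tied blocks, even with an extra candidate of weight at most $1/\lambda$, and both lead to open histories. By alliance invariance, the same extra candidates are eligible afterwards. The budgets therefore agree by the threshold argument of Lemma 3. Since any part can be elected first, each voter pays the same in her part of either partition.

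For (1), regroup $S$ and $t-1$ copies of $E(\rho)$ into $t$ copies of $M$. The observation applies because $M$ has fresh weight above $1$.

For (2), a tie $E(\rho)\sim E(\rho')$ with $\rho'<1$ would, by (1), make fresh voters pay both $\rho$ and $\rho'$. The case $\rho'=1$ follows by inserting an intermediate value.

For (3), a probe $X$ with fresh weight $w$ satisfies $E(1/|X|)\succeq X\succeq E(1/w)$. So it is tied with some $E(\lambda)$, and (1) applies.

For (4), let $S$ and $S'$ be tied with $E(\rho)$. For large $t$, their mixtures $M$ and $M'$ from (1) are probes whose fresh members pay $\rho$. By (3), both are tied with $E(\rho)$. Each uses at most half of every non-fresh type, so we can place them disjointly. Regrouping them into two copies of $\frac12(M+M')$ shows that a type occurring in both $S$ and $S'$ pays the same in both.

It remains to show that every type occurs in such a group. Take $Z$ as in (5). As $y$ grows from $1/\rho-|Z|$ to $1/\rho$, the probe $Z+y$ passes from weakly below $E(\rho)$ to weakly above it. By (C), a tie occurs. This completes (4). Since the equation in (5) has only one solution $y$, it also proves (5). ∎

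**Lemma 5.** *Let $H$ be open and $\rho\in(\rho_H,1)$. Suppose all convex combinations of $S$ with a group $E(\lambda)$, $\lambda\in(\rho_H,1)$, are admissible, as holds for light $S$. If $\pi_\rho(S)\ge1$, then $S\succeq E(\rho)$. If $\pi_\rho(S)<1<r(S)$, then $S\prec E(\rho)$.*

*Proof.* Let $S_t=(1-t)S+tE(\lambda)$. In the first case, choose $\lambda<\rho$. For $t>0$ we have $r(S_t)\ge\pi_\rho(S_t)>1$, so $S_t$ is neither marginal nor tied with $E(\rho)$. Since $S_1\succ E(\rho)$, connectedness and (C) give $S_t\succ E(\rho)$ for all $t>0$. Now let $t\to0$.

In the second case, choose $\lambda>\rho$. Then $\pi_\rho(S_t)<1<r(S_t)$ for all $t\in[0,1]$, and $S_1\prec E(\rho)$. The same argument gives $S_0\prec E(\rho)$. ∎

Let $g$ be `MES` or Phragmén's rule, and let $p$ denote its prices. We say that $f$ *agrees with $g$ up to $h$* if the two rules have the same runs of length at most $h$, and $r_H$ equals the budget under $g$ for all open histories of length at most $h$. This holds trivially for $h=0$.

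Suppose $f$ agrees with $g$ up to $h$, and let $H$ have length at most $h$. We will use two facts.

- The admissible groups form a convex set. Indeed, $S$ is admissible exactly if, in each step of $H$, it offers less than $1$ at every price below the winner's price.
- If $H$ is non-empty, then $\rho_H$ is the price of its last winner. By Lemma 2(3), $E(\rho_H)\succeq S$ for every admissible $S$.

**Lemma 6.** *Suppose $f$ agrees with $g$ up to $h$. Suppose also that, for all open histories $H$ of length at most $h$, all admissible $S$, and all $\rho\in(\rho_H,1)$,*
$$p(S)<\rho\ \Rightarrow\ S\succeq E(\rho)\qquad\text{and}\qquad p(S)>\rho\ \Rightarrow\ E(\rho)\succeq S.\tag{$*$}$$
*Then $f$ agrees with $g$ up to $h+1$.*

*Proof.* **Step 1: Choices after open histories.** Let $S$ be admissible. If $p(S)=\infty$, then $r(S)<1$ and $S$ is ineligible. Otherwise, let $p=p(S)\in[\rho_H,1]$. We claim that $S$ is eligible and $S\sim E(p)$.

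If $p=\rho_H$, we already know that $E(p)\succeq S$. If $p>\rho_H$, this follows from $(*)$ and (C) as $\rho\uparrow p$.

Conversely, if $p<1$, letting $\rho\downarrow p$ gives $S\succeq E(p)$. If $p=1$, mix $S$ with a little of some $E(\lambda)$ with $\lambda\in(\rho_H,1)$. The mixture has price below $1$, so it wins against $E(1)$. By case (i) of continuity, $S$ does too.

This proves the claim. By Lemma 4(2), $f$ chooses as $g$ does after $H$.

**Step 2: Choices after other histories.** Let $H'$ be the longest open prefix of $H$, and let $r=r_{H'}$. Let $V$ be the union of the $t$ later winners. These winners have price $1$ and exhaust their supporters, so $r(V)=t$. Every group $S$ admissible for $H$ has $r(S)\le1$.

If $r(S\setminus V)<1$, then $S$ is ineligible under $g$, and also under $f$ by Lemma 3(2). Otherwise, $S$ has price $1$ after $H$. In this case, $S\setminus V\sim E(1)\succeq S$ holds after $H'$ by Step 1, and persists to $H$. Since $S\succeq S\setminus V$, all such groups $S$ are eligible and tied. So $f$ and $g$ have the same runs of length $h+1$.

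**Step 3: Budgets.** Let $HU$ be open of length $h+1$. By Step 1 and Lemma 4(5), $\pi_\rho$ is the offer under $g$ for every $\rho\in(\rho_H,1)$. So $U$ pays as under $g$ if $p(U)>\rho_H$. The same is true if $r(U)=1$, since all members then pay their whole budget.

In the remaining case, $r(U)>1$. The prices of $U_n=(1-1/n)U$ then converge to $p(U)$ from strictly above, so $U_n$ pays as under $g$ for large $n$. Take a small $Z\subseteq U$ within one type, and place each $U_n$ so that it contains $Z$.

If a light group $Z+y$ holds more than $1$ under $g$ after $HU$, it is eligible after $HU_n$ for large $n$. By continuity, it is eligible after $HU$. Thus $r_{HU}$ is at least the budget under $g$. Both arise from total payments of $h+1$, so they are equal. ∎

### A.2 Proof of Theorem 2

Let $f$ also be committee monotone, and suppose it agrees with Phragmén's rule up to $h$. By Lemma 6 and induction, it suffices to verify $(*)$.

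Let $p(S)\ne\rho$, and choose $\lambda<1$ strictly between these two numbers. Consider the profile with $H$, $S$, and $E(\rho)$, and scale it by $\lambda$. Since $\lambda>\rho_H$, the scaled copy of $H$ is a run and an open history.

Let $L$ be the loads after $H$ before scaling. The scaled copy of a group $X$ has budget $\int_X(\lambda-L)$. This exceeds $1$ if $p(X)<\lambda$ and is below $1$ if $p(X)>\lambda$. By Lemma 3, exactly the cheaper of $S$ and $E(\rho)$ is eligible, so it is elected next. Committee monotonicity transfers this run to the unscaled profile, which proves $(*)$. ∎

### A.3 Proof of Theorem 1

Let $f$ also satisfy EJR. We write $P^J$ for a sequence of $J$ candidates, each supported by exactly $P$. The next lemma is the only place where EJR is used.

**Lemma 7.** *Let $P$ and $Q$ be disjoint groups of integer weight $\ell\ge2$. Every sequence of at most $\ell-1$ copies of each is a history. After it, $E(1/\ell)$ is admissible and $P\sim Q\sim E(1/\ell)$.*

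*Proof.* We show by induction on $J\le\ell-1$ that $P\sim E(1/\ell)$ after $P^J$. This is clear for $J=0$. Suppose it holds for all values below $J$.

By locality, copies of $Q$ can be deleted from last to first without affecting the comparison of $P$ with $E(1/\ell)$. The same holds with $P$ and $Q$ exchanged. Together with Lemma 2(4), this shows that every sequence with at most $J$ copies of each group is a history for which $E(1/\ell)$ is admissible. It also shows that the lemma follows once the induction is complete.

Assume for contradiction that $P\prec E(1/\ell)$ after $P^J$. After $H=Q^{J-1}P^J$, we then have $P\prec E(1/\ell)\sim Q$. The group $Q$ is not marginal, since $r_H(Q)=\ell-J+1\ge2$.

Let $Z\subseteq Q$ have weight $\varepsilon$. Let $S$ consist of $Z$ and weight $\ell-\varepsilon$ from $P$. Let $T$ satisfy $Z\subseteq T\subseteq Q$ and $|T|=\ell-\varepsilon$. By (C), we have $T\succ S$ and $T\succ E(3/4)$ for small $\varepsilon$. So $HT$ is open, and the members of $T$ pay $1/(\ell-\varepsilon)$. Hence
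$$r_{HT}(S)=\ell-J+\varepsilon\Big(\frac1\ell-\frac1{\ell-\varepsilon}\Big)<\ell-J.$$

Add $\ell$ copies of $S$ and extend $HT$ to a complete run. By Lemma 3(2), at most $\ell-J-1$ copies are elected. Each member of $S$ approves exactly $J$ candidates in $HT$, and hence fewer than $\ell$ winners. Since $|S|=\ell$, this violates EJR. ∎

**Lemma 8.** *Let $P$ and $Q$ be as in Lemma 7, and let $H$ be a history each of whose members lies in $P$ or in $Q$. Suppose that, within each party, the members form a decreasing chain in order of election. Suppose also that their weights are $\ell/t_i$, for positive integers $t_i$ that sum to less than $\ell$ along each chain.*

*Obtain $\hat H$ by replacing each member of weight $\ell/t$ with $t$ copies of its party. Consider groups of weight at most $\ell$ that are admissible for $H$ and meet each party with a non-empty chain only inside the last member of that chain. Then $H$ and $\hat H$ induce the same comparisons between such groups.*

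*Proof.* Add two such groups as candidates, and replace the members of $H$ from first to last. Let $\sigma$ be the prefix replaced so far, and let the next member be $K\subseteq P$, say, of weight $\ell/t$.

Split $P\setminus K$ into $t-1$ groups of weight $\ell/t$. After $\sigma$, these have the same type vector as $K$, and they are disjoint from all remaining candidates. By locality, we can insert them before $K$ without changing the continuations. Together with $K$, they form a tied block.

By Lemmas 7 and 2(4), $t$ copies of $P$ also form a tied block. Alliance invariance lets us exchange the two blocks. ∎

**Lemma 9.** *Let $|P|=\ell$, $x=J/\ell$, and $\rho=t/\ell$ for integers with $0\le J\le\ell-2$ and $2\le t<\ell$. After $P^J$, we have $\pi_\rho=\min(\rho,1-x)$ on $P$.*

*Proof.* **Step 1: Mixed groups.** We claim that, after any history as in Lemma 7, every $U\subseteq P\cup Q$ of weight $\ell$ is tied with $E(1/\ell)$.

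Enclose $P$ and $Q$ in disjoint parties of weight $2\ell$ and apply Lemma 8. In the refined history, $\rho_{\hat H}\le1/(2\ell)$ and $P\sim Q\sim E(1/\ell)$. Hence $\pi_{1/\ell}=1/\ell$ on $P\cup Q$ there. Lemmas 5 and 2(4) give $U\sim E(1/\ell)$, and Lemma 8 transfers this tie back.

**Step 2: The case $\rho\le1-x$.** Let $Q$ be a fresh group of weight $\ell$. Split $P\cup Q$ into groups $U$ and $U'$ of weight $\ell$ with $|U\cap P|=1/2$. Split $U$ into groups $M_1,\dots,M_t$ with equal type vectors after $P^J$. These have weight $1/\rho$ and fresh weight $w=(\ell-\frac12)/t>1$, so they are probes.

By Lemma 7, $P^J(PQ)^t$ is an open history, and it leaves the members of $P$ with budget $1-x-\rho$. Add a candidate $X=Z+y$ with $Z\subseteq M_1\cap P$ and $|X|\le w$. None of the following operations changes whether $X$ is eligible at the end.

1. Replace the pairs $PQ$ by $UU'$, from last to first. This uses Step 1 and alliance invariance.
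2. Delete the copies of $U'$, from last to first. This uses locality.
3. Replace $U^t$ by $M_1\dots M_t$. Since $M_i\succeq X$, both are tied blocks, so alliance invariance applies.

Hence the voters in $M_1\cap P$ have budget $1-x-\rho$ after $P^JM_1\dots M_t$. They therefore pay $\rho$ in $M_1$. Since $|M_1|=1/\rho$, its fresh members pay $\rho$ too. By Lemma 4(3), $M_1\sim E(\rho)$, and so $\pi_\rho=\rho$ on $P$.

**Step 3: The case $\rho>1-x$.** Step 2 gives $\pi_{1-x}=1-x$ on $P$. Let $G\subseteq P$ have weight $1/(1-x)\le\ell/2$. By Lemma 5, $G\succeq E(1-x)\succ E(\rho)$.

If $\pi_\rho<1-x$ on $P$, then $\pi_\rho(G+y)<1<r(G+y)$ for small $y>0$. Lemma 5 then gives $G+y\prec E(\rho)$, which contradicts Lemma 2(2). As $\pi_\rho\le r=1-x$ on $P$, the claim follows. ∎

**Lemma 10.** *Suppose $f$ agrees with `MES` up to $h$, and let $H$ be open of length at most $h$. Then $\pi_\rho=\min(\rho,r_H)$ for all $\rho\in(\rho_H,1)$.*

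*Proof.* This is clear for fresh voters and for types with budget $0$. Fix any other type. Its voters have paid the full prices $q_1\le\dots\le q_j$ of the winners they approve, and $\sum_i q_i<1$.

**Step 1: The value $\pi_\rho$ depends only on $q_1,\dots,q_j$ and $\rho$.** Let $H=U_1\dots U_n$ have prices $\rho_1\le\dots\le\rho_n$. Take a small group $Z$ of our type, and let $I=\{i:Z\subseteq U_i\}$. For $i\in I$, let $K_i$ have weight $1/\rho_i$ and consist of $Z$ and its own fresh voters.

Let $H_i$ consist of $U_1\dots U_i$, followed by the $K_s$ with $s\in I$ and $s>i$. Each $H_i$ is a run of `MES` in which $K_s$ has price $\rho_s$. Since its length is at most $h$, it is a history of $f$, and $\rho_{H_i}\le\rho_H$.

Add candidates $Z+y$ and $E(\rho)$, both of weight below $1/\rho_H$. We claim that they compare in the same way after $H_i$ and after $H_{i-1}$. If $i\notin I$, then $U_i$ is disjoint from all later candidates, and locality applies.

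If $i\in I$, take a fresh group $Z^*$ with $|Z^*|=|Z|$ and put
$$X=(U_i\setminus Z)\cup Z^*,\qquad Y=(K_i\setminus Z)\cup Z^*.$$
Up to step $i$, the voters in $Z$ have budget at least $\rho_i$. They therefore offer the same as fresh voters at all prices up to $\rho_i$. So $U_i$, $K_i$, $X$, and $Y$ are all admissible for $U_1\dots U_{i-1}$ and have price $\rho_i$ there. No remaining candidate is cheaper.

By locality, we can insert $Y$ before $U_i$ in $H_i$, and $X$ before $K_i$ in $H_{i-1}$. The pairs $\{Y,U_i\}$ and $\{X,K_i\}$ are tied blocks with the same union. Alliance invariance now proves the claim.

By Lemma 4(5), $\pi_\rho$ has the same value on $Z$ after $H=H_n$ as after $H_0$. The history $H_0$ depends only on $|Z|$ and $q_1,\dots,q_j$, which completes this step.

**Step 2: Evaluation.** By Step 1, we may assume that $H$ is a decreasing chain of groups with weights $1/q_1,\dots,1/q_j$, and that our type is its last member.

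If $\rho$ and all $q_i$ are rational, let $\ell$ be twice a common denominator. Lemmas 8 and 9, together with Lemma 4(5), give
$$\pi_\rho=\min\Big(\rho,\,1-\sum_i q_i\Big).$$

Otherwise, approximate $\rho$ and the $q_i$ by rationals, keeping their order and keeping $|Z|$ small and fixed. The rational case gives ties $Z+y_n\sim E(\rho^{(n)})$. Both limit groups are probes and hence not marginal. By case (ii) of continuity they are tied, which yields the same formula. ∎

*Proof of Theorem 1.* Suppose $f$ agrees with `MES` up to $h$. By Lemma 6 and induction, it suffices to verify $(*)$. Lemma 10 gives $\pi_\rho=\min(\rho,r)$, and Lemma 5 applies to all admissible groups by convexity.

If $p(S)<\rho$, then $\pi_\rho(S)\ge1$, so $S\succeq E(\rho)$. If $p(S)>\rho$, then $\pi_\rho(S)<1$. For $r(S)<1$ the group is ineligible, and for $r(S)>1$ Lemma 5 gives $S\prec E(\rho)$.

It remains to exclude $S\succeq E(\rho)$ when $p(S)>\rho$ and $r(S)=1$. For empty $H$, this is Lemma 4(2). Otherwise $E(\rho_H)\succeq S$, so $S\succeq E(\rho)$ implies $S\sim E(\lambda)$ for some $\lambda\in[\rho_H,\rho]$.

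Let $M$ be the mixture of $S$ and $E(\lambda)$ from Lemma 4(1). It is admissible, and its fresh members pay $\lambda$. However, $r(M)>1$, and $M$ offers less than $1$ at price $\lambda$. Hence $q=p(M)$ lies in $(\lambda,1)$. Lemma 5 and (C) give $M\sim E(q)$, so its fresh members pay $q\ne\lambda$. This contradiction proves $(*)$. ∎

## B Proof of Theorem 3

We first check Phragmén's rule with a fixed tie-breaking order. Committee monotonicity, homogeneity, independence of losers, and locality follow from its definition. The loads witness priceability, with $\beta$ equal to the time of the last winner. Cancellation holds because groups of equal size are ordered by their total load.

For dominance, suppose $N_c\subsetneq N_d$ and $c$ is elected at time $t$, before $d$. Just before the first election at time $t$, all loads are below $t$ and the time of $c$ is at most $t$. The time of $d$ is then below $t$, a contradiction.

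Conversely, let $f$ satisfy the axioms. By homogeneity, we may work with groups of rational weight. Assume inductively that, in every profile, each of the first $h$ seats goes to a candidate of minimal time. Let $H$ be the first $h$ winners of some profile. Let $L$ be the loads after $H$, and let $t_h$ be the last time, with $t_0=0$.

Call a named candidate *admissible* if it is ranked last when added to $H$. By independence of losers, adding several admissible candidates keeps $H$ on top, and the next seat goes to the best of them under a linear order $\succ$. Every candidate of weight below $1/t_h$ is admissible by the induction hypothesis, since its time always exceeds $t_h$.

**Step 1: Loads at time $t$.** Fix a rational $t>t_h$ and a fresh candidate $e$ of weight $1/t$. We claim that there is a function $L^t$ from types to $[0,t]$, zero on fresh voters and with total $h$, with the following property. For $b=t-L^t$ and every admissible $S$ disjoint from $e$,
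$$b(S)>1\Rightarrow S\succ e\qquad\text{and}\qquad b(S)<1\Rightarrow e\succ S.$$

Take finitely many such candidates $S$ with $e\succ S$, and a small rational $\varepsilon>0$. A newly named candidate with type vector $(1-\varepsilon)S$ is also admissible and below $e$. To see this, place it inside $S$ and use dominance and independence of losers. By homogeneity, its placement is irrelevant as long as it avoids $e$.

Form a profile from $H$, $e$, and, for each $S$, copies of $(1-\varepsilon)S$ that cover each non-fresh type uniformly. Such a cover exists because all weights are rational. Add a further fresh candidate of weight $1/(t+\varepsilon)$, which is below $e$ by priceability.

The first $h+1$ winners are $H$ and $e$. Payments for this committee must have $t\le\beta\le t+\varepsilon$. Let $L'$ be the average payment for $H$ in each type. Averaging over the copies gives
$$(1-\varepsilon)\big(t|S|-L'(S)\big)\le1$$
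for each of our candidates $S$. Let $\varepsilon\to0$ while the finite family grows. By compactness, we obtain $L^t$ satisfying the first implication.

For the second implication, suppose that $S\succ e$. Split the non-fresh voters outside $S$ into $m$ equal pieces. Add fresh voters to obtain disjoint groups $T_i$ with $1<b(T_i)<1+1/m^2$. For large $m$, these have weight below $1/t_h$, so $T_i\succ e$.

In the joint profile, $S$ and all $T_i$ precede $e$. Otherwise, take one of them, $X$, that follows $e$. Deleting the other candidates after $e$ by independence of losers, and those between $H$ and $e$ by locality, would give $e\succ X$.

Now apply priceability to the committee of all candidates except $e$. Its budget satisfies $\beta\le t$, so
$$h+1+m\le h+b(S)+m+1/m.$$
Letting $m\to\infty$ gives $b(S)\ge1$, as required.

**Step 2: The loads do not depend on $t$.** Consider two functions $L^t$ and $L^{t'}$ from Step 1, and small groups $Z$ and $Z'$ of equal weight. Suppose that $L^t(Z)<L^t(Z')$ but $L^{t'}(Z)>L^{t'}(Z')$.

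Let $c$ and $d$ be supported by $Z$ and $Z'$, respectively, and by a common fresh group of weight $y$. By Step 1, some rational $y$ near $1/t$ gives $c\succ d$, and some rational $y$ near $1/t'$ gives $d\succ c$. This contradicts cancellation.

Every small rational vector on the non-fresh types arises as $Z-Z'$, because fresh voters can balance the weights. So the linear functionals $L^t$ and $L^{t'}$ never have opposite signs. For $h>0$ they are therefore proportional, and they are equal because both have total $h$. For $h=0$, both vanish. Denote the common function by $L^*$. Since $L^*\le t$ for all rational $t>t_h$, we have $L^*\le t_h$.

**Step 3: These are Phragmén's loads.** For $h=0$ there is nothing to show. Otherwise, let $U$ be the last winner of $H$, and let $Z$ be a small group disjoint from $U$. By locality, deleting $U$ does not change the order of $Z+y$ and $e$, for $y$ near $1/t$. By the induction hypothesis, this order follows their times whenever these differ. Hence $L^*=L$ outside $U$.

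On $U$, we have $L^*\le t_h=L$. Since both functions have total $h$, it follows that $L^*=L$.

Finally, let $S$ and $S'$ be remaining candidates with $t(S)<t(S')$. Choose a rational $t$ strictly between these times. Then $t>t_h$, and Step 1 gives $S\succ e\succ S'$. Seat $h+1$ therefore goes to a candidate of minimal time, which completes the induction. ∎
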